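# An elementary proof of the stability and existence of Lagrangian solutions to the 2D Euler equations with $L^1$ vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohun, Bouchut and Crippa proved that Lagrangian solutions of the planar Euler equations with equi-integrable initial vorticities are compact, and deduced existence for every initial vorticity in $L^1$. Their proof rests on the Bouchut–Crippa theory of vector fields whose gradient is a singular integral. We give a short proof that uses no singular integrals, no maximal functions, and no previous result on flows of rough vector fields. The main estimate comes from a pointwise inequality for the Biot–Savart kernel. We also obtain a stronger convergence of the flows: whole trajectories converge uniformly, in measure on all of $\mathbb R^2$.

## 1. Introduction

### The theorem

Let $I=[0,T]$ and $K(x)=x^\perp/(2\pi|x|^2)$. Convolutions and the norms $\|\cdot\|_p$ refer to the space variable $x\in\mathbb R^2$. We write $|E|$ for Lebesgue measure and $a\wedge b=\min(a,b)$. The weak Lebesgue space $M^2$ is defined by $\|u\|_{M^2}^2=\sup_{\lambda>0}\lambda^2|\{|u|>\lambda\}|<\infty$.

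A measurable map $Y:\mathbb R^2\to\mathbb R^2$ has *compression* $L\ge1$ if $|Y^{-1}(A)|\le L|A|$ for all Borel sets $A$. A *(regular Lagrangian) flow* of a vector field $b$ is a family of maps $X_{s,t}$, $s,t\in I$, measurable in $(s,x)$ and with a common compression $L$, such that for each $t$ and almost every $x$,

$$X_{s,t}(x)=x+\int_t^s b(\tau,X_{\tau,t}(x))\,d\tau\qquad\text{for all }s\in I.\tag{1}$$

In [2] this equation is written in renormalized form. The Appendix checks that the two definitions agree for the fields considered here.

A *Lagrangian solution* of the Euler equations with initial vorticity $\omega^0\in L^1$ is a pair $(\omega,v)$ such that

$$\omega\in C(I;L^1),\qquad v=K*\omega,\qquad \omega(t)=\omega^0\circ X_{0,t}\quad\text{for all }t\in I,$$

where $X$ is the flow of $v$. Existence and uniqueness of this flow are proved below.

A bounded set $\mathcal F\subset L^1$ is *equi-integrable* if

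$$\lim_{R\to\infty}\ \sup_{h\in\mathcal F}\int_{\{|h|>R\}\cup\{|x|>R\}}|h|=0.$$

As in [2], this includes smallness at infinity. By the Dunford–Pettis theorem, it is equivalent to relative weak compactness in $L^1$.

**Theorem 1.** *Let $(\omega_n,v_n)$ be Lagrangian solutions with flows $X^n$ and equi-integrable initial vorticities $\omega_n^0$. There is a Lagrangian solution $(\omega,v)\in C(I;L^1)\times C(I;M^2)$, with flow $X$ and initial vorticity $\omega^0$, such that the following hold along a subsequence.*

*(i) For every $\gamma>0$,*
$$\sup_{t\in I}\Big|\Big\{x\in\mathbb R^2:\ \sup_{s\in I}|X^n_{s,t}(x)-X_{s,t}(x)|>\gamma\Big\}\Big|\to0.$$

*(ii) For every $\psi\in L^\infty$, $\ \sup_{t\in I}\big|\int(\omega_n(t)-\omega(t))\psi\big|\to0$. In particular, $\omega^0$ is the weak limit of $\omega_n^0$.*

*(iii) If $\omega_n^0\to\omega^0$ strongly in $L^1$, then $\omega_n\to\omega$ in $C(I;L^1)$.*

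*(iv) $v_n\to v$ in $C(I;L^1+L^\infty)$, and hence in $C(I;L^1_{\rm loc})$.*

**Corollary 2.** *Let $(\omega^0,v^0)\in L^1\times M^2$ with $\operatorname{div}v^0=0$ and $\operatorname{curl}v^0=\omega^0$. Then there is a Lagrangian solution in $C(I;L^1)\times C(I;M^2)$ with initial data $(\omega^0,v^0)$.*

### Previous work

These statements are Theorem 5.1 and Corollary 5.2 of Bohun, Bouchut and Crippa [2], except that there the convergence in (i) and (iv) is local in space, and the supremum over $s$ in (i) is outside the measure.

The difficulty is that $\nabla v$ is only a singular integral of an $L^1$ function, so the DiPerna–Lions theory [8] does not apply. The proof in [2] has two layers.

The first is the theory of Bouchut and Crippa [3]. It uses the Calderón–Zygmund decomposition to prove a weak $(1,1)$ bound for a smooth maximal function composed with a singular integral. It then bounds difference quotients by this operator, interpolates between weak Lebesgue spaces, and localizes to trajectories that stay in a large ball.

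The second layer [2, Section 4] extends this stability theory to velocities that converge only weakly in time, by mollifying and comparing four flows.

I know of no proof of the theorem that avoids the harmonic analysis of [3]. The later Eulerian theory of Crippa, Nobili, Seis and Spirito [6] also relies on it. The elementary approach of Crippa and Stefani [7] requires vorticity locally in $L^p$ with $p>2$.

### What is new

The contribution is the proof, which removes both layers.

1. We never differentiate $v$. We bound its regularized difference quotient by the convolution of $|\omega|$ with an explicit positive kernel (Lemma 3). Together with the density of smooth functions in $L^1$, this replaces all the harmonic analysis.
2. We prove compactness of the vorticities first, directly from the transport formula. The velocities then converge strongly, so stability under weak convergence is not needed.
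3. We work in the norm of $L^1+L^\infty$, which is invariant under measure-preserving maps. No localization of trajectories is needed.

Several ingredients are borrowed. The logarithmic distance between flows is that of Crippa and De Lellis [5]. Splitting off a part that is small in $L^1$ goes back to Jabin [9] and to [3]. The kernel $G_\delta$ below appears in Champagnat and Jabin [4], following [9]. There it acts on $|\nabla b|$, which in our setting need not even be a measure. The identity for $|K(y)-K(z)|$ is classical in Yudovich theory, and bounds of this type are the basis of [7].

The proof of Theorem 1 uses only measure theory, flows of smooth vector fields, and the Dunford–Pettis and Arzelà–Ascoli theorems. As in [2], Corollary 2 also uses the classical existence theorem for smooth data.

## 2. The stability estimate

We use the standard norm of $L^1+L^\infty$ (see [1, Chapter 2]), normalized by the area of the unit disc $B_1$:

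$$\|u\|_*=\sup_{|E|\le\pi}\int_E|u|=\int_0^\infty \pi\wedge|\{|u|>\lambda\}|\,d\lambda .$$

The two expressions agree by the layer-cake formula, on placing $E$ where $|u|$ is largest. The first expression and Tonelli's theorem show that the norm of an integral is at most the integral of the norms. They also give

$$\|u\|_*\le\|u\|_1\wedge\pi\|u\|_\infty,\qquad \int_E|u|\le\Big(1+\frac{|E|}{\pi}\Big)\|u\|_*,\qquad \|k*h\|_*\le\|k\|_*\|h\|_1.\tag{2}$$

The second expression gives, for $Y$ with compression $L$,

$$\|u\circ Y\|_*\le L\|u\|_*,\qquad \pi\wedge|\{|u|>\lambda\}|\le\|u\|_*/\lambda.\tag{3}$$

If $|u|$ is radial and nonincreasing, then $\|u\|_*=\int_{B_1}|u|$. Thus $\|K\|_*=1$. For $h\in L^1$, the integral defining $K*h$ therefore converges absolutely almost everywhere, and $\|K*h\|_*\le\|h\|_1$.

**Lemma 3.** *For $\delta>0$ let*
$$G_\delta(y)=\frac1{2\pi|y|(\delta+|y|)},\qquad \ell_\delta=\log(1+1/\delta).$$
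*Then $\|G_\delta\|_*=\ell_\delta$, and for all $y,z\ne0$,*

$$\frac{|K(y)-K(z)|}{\delta+|y-z|}\le G_\delta(y)+G_\delta(z).$$

*Proof.* We have $\|G_\delta\|_*=\int_0^1(\delta+r)^{-1}dr=\ell_\delta$. Expanding the square shows that $|K(y)-K(z)|=|y-z|/(2\pi|y||z|)$. Since $r/(\delta+r)$ is increasing in $r$,

$$\frac{|K(y)-K(z)|}{\delta+|y-z|}\le\frac{|y|+|z|}{2\pi|y||z|\,(\delta+|y|+|z|)}\le G_\delta(z)+G_\delta(y).\qquad\square$$

For vector fields and flows, set

$$[b]=\int_I\|b(\tau)\|_*\,d\tau,\qquad D(X,\bar X)=\sup_{t\in I}\Big\|\,1\wedge\sup_{s\in I}|X_{s,t}-\bar X_{s,t}|\,\Big\|_* .$$

**Proposition 4.** *Let $f\in L^1(I\times\mathbb R^2)$, $v=K*f$ and $L\ge1$. For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $X,\bar X$ are flows of fields $b,\bar b$, both with compression $L$, and $[b-v]+[\bar b-v]\le\eta$, then $D(X,\bar X)\le\varepsilon$.*

*Proof.* Take $g\in C_c^\infty(\mathbb R\times\mathbb R^2)$ and $\delta>0$. Since $K\in L^1+L^\infty$, the gradient $\nabla(K*g)=K*\nabla g$ is bounded by a constant $\Lambda_g$. Put $H=G_\delta*|f-g|$. Writing $v=K*g+K*(f-g)$ and applying Lemma 3 under the integral, we get

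$$\frac{|v(\tau,y)-v(\tau,\bar y)|}{\delta+|y-\bar y|}\le\Lambda_g+H(\tau,y)+H(\tau,\bar y).\tag{4}$$

This holds whenever $(\tau,y)$ and $(\tau,\bar y)$ lie outside a fixed null set.

Fix $t$, and write $y_\tau=X_{\tau,t}(x)$, $\bar y_\tau=\bar X_{\tau,t}(x)$ and $r_\tau=|y_\tau-\bar y_\tau|$. By the compression bound and Fubini's theorem, for almost every $x$ both curves avoid that null set for almost every $\tau$. By concavity, $\ell_\delta\,(1\wedge r)\le\log(1+r/\delta)$ for $r\ge0$. Since $r_t=0$, the chain rule and (4) give, for every $s$,

$$\begin{aligned}
\ell_\delta\,(1\wedge r_s)&\le\log\Big(1+\frac{r_s}{\delta}\Big)\le\int_I\frac{|b(\tau,y_\tau)-\bar b(\tau,\bar y_\tau)|}{\delta+r_\tau}\,d\tau\\
&\le\int_I\Big(\Lambda_g+H(\tau,y_\tau)+H(\tau,\bar y_\tau)+\frac{|b-v|(\tau,y_\tau)+|\bar b-v|(\tau,\bar y_\tau)}{\delta}\Big)d\tau .
\end{aligned}$$

Take the supremum over $s$, and then the norm $\|\cdot\|_*$ in $x$. By (2) and Lemma 3, $\|H(\tau)\|_*\le\ell_\delta\|f(\tau)-g(\tau)\|_1$. Using (3) and dividing by $\ell_\delta$, we obtain

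$$D(X,\bar X)\le 2L\|f-g\|_{L^1(I\times\mathbb R^2)}+\frac{\pi T\Lambda_g}{\ell_\delta}+\frac{L\eta}{\delta\,\ell_\delta}.$$

Choose first $g$, then $\delta$, then $\eta$, so that each term is at most $\varepsilon/3$. $\square$

## 3. Construction of the flow

For maps of the plane, put $d(Y,Z)=\|1\wedge|Y-Z|\|_*$.

**Lemma 5.** *Fix $h\in L^1$, $\phi\in C_c^1$, and an equi-integrable set $\mathcal F$. Uniformly over maps $Y,Z$ with compression $1$, as $d(Y,Z)\to0$,*

$$\text{(a)}\quad\|h\circ Y-h\circ Z\|_1\to0,\qquad\qquad\text{(b)}\quad\sup_{u\in\mathcal F}\int|u|\,|\phi\circ Y-\phi\circ Z|\to0 .$$

*Proof.* The function $|\phi\circ Y-\phi\circ Z|$ is at most a constant times $1\wedge|Y-Z|$, and it vanishes outside a set of measure at most $2|\operatorname{supp}\phi|$. By (2),
$$\|\phi\circ Y-\phi\circ Z\|_1\le C_\phi\,d(Y,Z).$$
Hence the quantity in (a) is at most $2\|h-\phi\|_1+C_\phi d(Y,Z)$ for any $\phi\in C_c^1$, and (a) follows by density. The integral in (b) is at most $RC_\phi d(Y,Z)+2\|\phi\|_\infty\int_{\{|u|>R\}}|u|$ for any $R>0$, and (b) follows. $\square$

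**Proposition 6.** *Let $f\in L^1(I\times\mathbb R^2)$. Then $v=K*f$ has a unique flow $X$. Each $X_{s,t}$ preserves Lebesgue measure, and for all $r,s,t\in I$,*

$$X_{r,s}\circ X_{s,t}=X_{r,t}\ \text{ a.e.},\qquad\|X_{s,t}-\mathrm{id}\|_*\le\Big|\int_t^s\|f(\tau)\|_1\,d\tau\Big|.\tag{5}$$

*Proof.* Uniqueness is Proposition 4 with $b=\bar b=v$.

For existence, choose $f_n\in C_c^\infty(\mathbb R\times\mathbb R^2)$ converging to $f$ in $L^1(I\times\mathbb R^2)$. The fields $v_n=K*f_n$ are smooth, bounded, Lipschitz and divergence free, and $[v_n-v]\to0$. Their classical flows $X^n$ preserve measure and satisfy the group law in (5). By Proposition 4, $D(X^n,X^m)\to0$ as $n,m\to\infty$.

Fix $t$. By (3), the maps $x\mapsto X^n_{\cdot,t}(x)\in C(I;\mathbb R^2)$ are Cauchy in measure. A subsequence therefore converges almost everywhere to a measurable map $x\mapsto X_{\cdot,t}(x)$. Doing this for each $t$ defines $X$, and Fatou's lemma gives $D(X^n,X)\to0$.

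Fatou's lemma also gives $\int\phi\circ X_{s,t}\le\int\phi$ for $0\le\phi\in C_c$, so $X_{s,t}$ has compression $1$. By Lemma 5(a), the isometries $h\mapsto h\circ X^n_{s,t}$ of $L^1$ converge strongly to $h\mapsto h\circ X_{s,t}$. The limit is then an isometry, so $X_{s,t}$ preserves measure. Products of strongly convergent isometries converge strongly, so $h\circ X_{r,s}\circ X_{s,t}=h\circ X_{r,t}$ almost everywhere. Taking countably many $h\in C_c$ that separate points gives the group law.

To verify (1), fix $t$ and a set $E$ with $|E|\le\pi$. Since $v_m$ is bounded and Lipschitz,

$$\int_I\int_E|v_n(\tau,X^n_{\tau,t})-v(\tau,X_{\tau,t})|\,dx\,d\tau\le[v_n-v_m]+C_mD(X^n,X)+[v_m-v].$$

Letting $n\to\infty$ and then $m\to\infty$ shows that the left side tends to zero. So both sides of (1), viewed as $C(I;\mathbb R^2)$-valued functions of $x$, pass to the limit in measure on $E$. Thus $X$ is a flow of $v$.

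The inequality in (5) follows from (1), (3) and $\|v(\tau)\|_*\le\|f(\tau)\|_1$. $\square$

## 4. Proof of Theorem 1

Let $M=\sup_n\|\omega_n^0\|_1$. By Proposition 6, $\omega_n(t)$ has the same distribution function as $\omega_n^0$, and $\omega_n(t)\circ X^n_{t,s}=\omega_n(s)$. Consequently, for $\psi\in L^\infty$,

$$\int\omega_n(t)\,\psi=\int\omega_n(s)\;\psi\circ X^n_{t,s},\qquad\|X^n_{t,s}-\mathrm{id}\|_*\le M|t-s|.\tag{6}$$

**Step 1: the vorticities.** We first show that $\mathcal F=\{\omega_n(t):n\in\mathbb N,\ t\in I\}$ is equi-integrable. Distribution functions are preserved, so only smallness at infinity needs proof. Changing variables,

$$\int_{|x|>2R}|\omega_n(t)|=\int_{|X^n_{t,0}|>2R}|\omega_n^0|\le\int_{|x|>R}|\omega_n^0|+\int_{|X^n_{t,0}-\mathrm{id}|>R}|\omega_n^0| .$$

By (3) and (6), the last domain of integration has measure at most $MT/R$ once $R>MT/\pi$. Both terms therefore tend to zero as $R\to\infty$, uniformly in $n$ and $t$.

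By the Dunford–Pettis theorem, the weak closure $\overline{\mathcal F}$ is weakly compact. Its weak topology is then metrizable, and is induced by the functionals $h\mapsto\int h\phi$ with $\phi$ in any countable, uniformly dense subset of $C_c^1$. For each such $\phi$, (6) and Lemma 5(b) give

$$\int(\omega_n(t)-\omega_n(s))\,\phi=\int\omega_n(s)\,(\phi\circ X^n_{t,s}-\phi)\longrightarrow0\qquad\text{as }|t-s|\to0,$$

uniformly in $n$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a weakly continuous curve $\omega:I\to\overline{\mathcal F}$. Each $\psi\in L^\infty$ defines a uniformly continuous function on the compact space $\overline{\mathcal F}$, so (ii) holds with $\omega^0=\omega(0)$.

We have $\|\omega(t)\|_1\le M$. A weakly continuous curve in a separable Banach space is strongly measurable, so $\omega\in L^1(I\times\mathbb R^2)$. Set $v=K*\omega$.

**Step 2: the velocities.** Take any times $t_n\in I$ and put $h_n=\omega_n(t_n)-\omega(t_n)$. By (ii), $h_n\rightharpoonup0$ in $L^1$; in particular $(h_n)$ is equi-integrable. For $0<\varepsilon<1$, let $k=K\mathbf 1_{\{\varepsilon<|x|<1/\varepsilon\}}$. By (2), $\|K-k\|_*\le2\varepsilon$.

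Since $k$ is bounded, $k*h_n\to0$ pointwise and boundedly. Moreover,

$$\int_{|x|>R+1/\varepsilon}|k*h_n|\le\|k\|_1\int_{|x|>R}|h_n|,$$

which is small for large $R$, uniformly in $n$. Hence $\|k*h_n\|_1\to0$, and (2) gives $\limsup_n\|K*h_n\|_*\le4M\varepsilon$. Since $\varepsilon$ and the times $t_n$ were arbitrary,

$$\sup_{t\in I}\|v_n(t)-v(t)\|_*\to0 .$$

This is (iv).

**Step 3: the flows.** Let $X$ be the flow of $v$ given by Proposition 6. Since $[v_n-v]\to0$, Proposition 4 with $f=\omega$ gives $D(X^n,X)\to0$. By (3), this implies (i).

**Step 4: the limit is a Lagrangian solution.** For $\phi\in C_c^1$, (6) gives

$$\int\omega_n(t)\,\phi=\int\omega_n^0\;\phi\circ X_{t,0}+\int\omega_n^0\,(\phi\circ X^n_{t,0}-\phi\circ X_{t,0}).$$

The last term tends to zero by Lemma 5(b). Passing to the limit with (ii), and then changing variables by Proposition 6, we get

$$\int\omega(t)\,\phi=\int\omega^0\;\phi\circ X_{t,0}=\int(\omega^0\circ X_{0,t})\,\phi .$$

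Thus $\omega(t)=\omega^0\circ X_{0,t}$ for every $t$.

By (5), $\omega(s)=\omega(t)\circ X_{t,s}$ and $d(X_{t,s},\mathrm{id})\le M|t-s|$. Lemma 5(a) then shows that $\omega(s)\to\omega(t)$ in $L^1$ as $s\to t$. So $\omega\in C(I;L^1)$, and $(\omega,v)$ is a Lagrangian solution.

For continuity of $v$ in $M^2$, let $h\in L^1$ and let $E\subset\{|K*h|>\lambda\}$ have finite measure $\pi\rho^2$. Then
$$\lambda|E|\le\int_E|K*h|\le\|h\|_1\int_{B_\rho}|K|=\rho\|h\|_1.$$
Hence $\|K*h\|_{M^2}\le\|h\|_1/\sqrt\pi$, and $v\in C(I;M^2)$.

**Step 5: strong convergence.** Since $X^n_{0,t}$ preserves measure,

$$\|\omega_n(t)-\omega(t)\|_1\le\|\omega_n^0-\omega^0\|_1+\|\omega^0\circ X^n_{0,t}-\omega^0\circ X_{0,t}\|_1 .$$

The last term tends to zero uniformly in $t$, by Step 3 and Lemma 5(a). This proves (iii). $\square$

## 5. Proof of Corollary 2

We use the following classical theorem ([11]; see [10, Chapter 4]). For initial vorticity in $C_c^\infty(\mathbb R^2)$, the Euler equations have a global classical solution whose vorticity $\omega$ stays compactly supported and is transported by the classical area-preserving flow of $K*\omega$. Such a solution is Lagrangian.

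Choose $\omega_n^0\in C_c^\infty$ converging to $\omega^0$ in $L^1$. This sequence is equi-integrable, so Theorem 1 gives a Lagrangian solution with initial data $(\omega^0,K*\omega^0)$.

It remains to check that $w=v^0-K*\omega^0$ vanishes. This field belongs to $M^2$ and has zero divergence and curl, so it is harmonic. The layer-cake formula gives $\int_E|w|\le2\|w\|_{M^2}|E|^{1/2}$. The mean value property on large discs then gives $w=0$. $\square$

## Appendix: the two definitions of a flow agree

In [2, Definition 3.7], a flow starting at time $t$ satisfies the compression bound and $X_{t,t}=\mathrm{id}$. The map $s\mapsto X_{s,t}$ is continuous for local convergence in measure, and $\log(1+|X_{s,t}|)$ is bounded in $L^1_{\rm loc}$. In place of (1), one requires

$$\partial_s\,\beta(X_{s,t})=\nabla\beta(X_{s,t})\cdot b(s,X_{s,t})\tag{7}$$

in distributions, for all $\beta\in C^1(\mathbb R^2)$ with $|\beta(z)|\le C(1+\log(1+|z|))$ and $|\nabla\beta(z)|\le C/(1+|z|)$.

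Suppose $[b]<\infty$, as is the case for $b=K*f$ with $f\in L^1(I\times\mathbb R^2)$. Under either definition, (2) and (3) show that $(s,x)\mapsto b(s,X_{s,t}(x))$ is integrable on $I\times B_R$ for every $R$.

If (1) holds, then $s\mapsto X_{s,t}$ is continuous in $L^1_{\rm loc}$, and (7) is the chain rule. So $X$ is a flow in the sense of [2].

Conversely, take $\beta(z)=z_i\chi(z/\rho)$ in (7), where $\chi\in C_c^\infty$ equals $1$ near the origin. The map $s\mapsto\beta(X_{s,t})$ is continuous in $L^1_{\rm loc}$. Hence for each $s$, almost everywhere in $x$,

$$\beta(X_{s,t})=\beta(x)+\int_t^s\nabla\beta(X_{\tau,t})\cdot b(\tau,X_{\tau,t})\,d\tau .$$

The gradients $\nabla\beta$ are bounded uniformly in $\rho$. Letting $\rho\to\infty$ through the integers gives the equality in (1) for each $s$ and almost every $x$. Now redefine $X_{s,t}$ as the right side of (1). This changes each $X_{s,t}$ only on a null set, and by Fubini's theorem the new representative satisfies (1) for almost every $x$ and all $s$.
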